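\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\non}{\operatorname{\mathsf{non}}}
\newcommand{\cov}{\operatorname{\mathsf{cov}}}
\newcommand{\pos}{\operatorname{\mathsf{pos}}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\cat}{{}^\frown}
\newcommand{\forces}{\Vdash}
\newcommand{\V}{{\mathbf V}}
\newcommand{\TT}{{\mathbf T}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\J}{{\mathcal J}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Nonmeager images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, consistently, every uncountable set of reals has a subset
with a nonmeager continuous image. This answers a question of
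Bartoszy\'nski and Shelah.
\end{abstract}
\maketitle

\section{Introduction}

A set $A\subseteq\omega$ splits $B\subseteq\omega$ if $B\cap A$ and
$B\setminus A$ are both infinite. A subset of $2^\omega$, viewed as a
family of subsets of $\omega$, is splitting if each infinite $B$ is split
by one of its members. The sets that fail to split a given infinite $B$
form a meager set, so every nonmeager set is splitting. Consider the classes
\begin{align*}
\mathsf S&=\{X\subseteq 2^\omega:
   \text{no Borel image of $X$ is splitting}\},\\
\mathsf M&=\{X\subseteq 2^\omega:
   \text{all Borel images of $X$ in $2^\omega$ are meager}\},\\
\mathsf H&=\{X\subseteq 2^\omega:
   \text{all continuous images in $2^\omega$ of subsets of $X$ are meager}\}.
\end{align*}
A continuous function on a set of reals extends to a total Borel function.
Hence
$$[2^\omega]^{\le\aleph_0}\subseteq\mathsf S\subseteq\mathsf M
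\subseteq\mathsf H.$$

Bartoszy\'nski \cite{Bar} proved that $\mathsf S$ may consist of the
countable sets only, in a model of Martin's Axiom for Suslin ccc orders,
$\mathbf{MA}(\text{Suslin})$. Bartoszy\'nski and Shelah \cite{BS} then found
a model where every uncountable set has a continuous image which is not
null. The same statement for category is false: there is in $\ZFC$ an
uncountable set with only meager continuous images (\cite{JMSS}, see also
\cite[Theorem 1]{BS}). That example is not hereditary, and Section 2 of
\cite{BS} leaves open whether $\ZFC$ yields a hereditary one. Such a set
would be an uncountable member of $\mathsf H$. For unbounded subsets of
$\omega^\omega$ in place of nonmeager sets, a negative answer follows from
the work of Miller \cite{Mil79}. Our aim is to show that even $\mathsf H$
may contain no uncountable set.

We write $\non(\M)$ for the least size of a nonmeager set, and $\cov(\M)$
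for the least number of meager sets covering $2^\omega$. In forcing,
$q\ge p$ means that $q$ is the stronger condition. The letter $N$ denotes a
countable elementary submodel of $\mathbf H(\lambda)$ for a large regular
$\lambda$. A real $c\in2^\omega$ is Cohen over $N$ if it lies in every dense
open subset of $2^\omega$ that belongs to $N$. A forcing notion $\mathcal P$
is \emph{Cohen-preserving} if, whenever $\mathcal P\in N$,
$p\in\mathcal P\cap N$ and $c$ is Cohen over $N$, some $N$-generic $q\ge p$
forces that $c$ is Cohen over $N[\dot G]$. Such a forcing is proper and
keeps the set of ground model reals nonmeager.

For $t\in2^{<\omega}$ let $[t]=\{x\in2^\omega:t\subseteq x\}$. We use
$=^\star$ for equality at all but finitely many places. For
$R\subseteq(2^\omega)^n\times2^\omega$, $\bar x\in(2^\omega)^n$ and
$B\subseteq(2^\omega)^n$, put $R_{\bar x}=\{z:(\bar x,z)\in R\}$ and
$R[B]=\bigcup_{\bar x\in B}R_{\bar x}$. The case $n=0$ is allowed.

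\section{Consistency result}

We prove more than was announced above: the image can be any prescribed set
of size less than the continuum.

\begin{theorem}\label{main}
Every model of $\ZFC+\mathsf{GCH}$ has a generic extension $\V'$ in which:
\begin{enumerate}
\item for every uncountable $X\subseteq2^\omega$ and every
  $L\subseteq2^\omega$ with $|L|\le\aleph_1$, some subset of $X$ can be
  mapped continuously onto $L$,
\item $\non(\M)=\aleph_1$ and $\cov(\M)=2^{\aleph_0}=\aleph_2$.
\end{enumerate}
In particular,
$\V'\models\mathsf S=\mathsf M=\mathsf H=[2^\omega]^{\le\aleph_0}$.
\end{theorem}

By the example from \cite{JMSS}, passing to a subset in (1) cannot be
avoided. Nor can one retain
$\mathbf{MA}(\text{Suslin})+2^{\aleph_0}=\aleph_2$ from \cite{Bar}, since it
puts every set of size $\aleph_1$ into $\mathsf M$. We do retain Martin's
Axiom for countable orders, which is equivalent to $\cov(\M)=2^{\aleph_0}$.
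Sets of size $\aleph_1$ are therefore null in $\V'$, so the theorem does not
include the result of \cite{BS} on measure.

As in \cite{BS}, we first make $X$ large in a weak sense, and then add a
continuous map onto the reals. The first step is done with Hechler reals in
\cite{Bar} and with Laver reals in \cite{BS}, and these make all old sets
meager. We carry out both steps with Cohen-preserving forcings, so that the
following result applies.

\begin{theorem}[{\cite[XVIII.3.10]{Sh}, \cite[Section 5]{KS}}]\label{pres}
A countable support iteration of Cohen-preserving forcing notions is
Cohen-preserving.
\end{theorem}

The weak notion of largeness comes from the combinatorics of the additivity
of category (see \cite{BJ}). For $g\in\omega^\omega$ and a strictly
increasing $m\in\omega^\omega$ let
$$A(g,m)=\{u\in\omega^\omega:\forall^\infty k\
\exists n\in[m(k),m(k+1))\ \ u(n)=g(n)\}.$$
Let $\J$ be the family of all subsets of sets of this form.

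\begin{lemma}\label{ideal}
\begin{enumerate}
\item $\J$ is a $\sigma$-ideal containing all singletons.
\item Let $P=\bigcap_i\bigcup_jK_{i,j}$, where the sets
  $K_{i,j}\subseteq2^\omega$ are closed and increase with $j$. Define
  $\psi:P\to\omega^\omega$ by
  $$\psi(x)(i)=\min\{j:x\in K_{0,j}\cap\dots\cap K_{i,j}\}.$$
  If $X\subseteq P$ and $\psi[X]\in\J$, then $X\subseteq F\subseteq P$ for
  some $F_\sigma$ set $F$.
\end{enumerate}
\end{lemma}

Note that $\psi$ is Borel, and that it is continuous if the sets $K_{i,j}$
are clopen.

\begin{proof}
(1) Clearly $g\in A(g,m)$. Given $(g_i,m_i)$ for $i\in\omega$, choose $m$ so
that $[m(k),m(k+1))$ contains disjoint intervals $I_{k,0},\dots,I_{k,k}$,
where $I_{k,i}$ has the form $[m_i(l),m_i(l+1))$. If $g$ agrees with $g_i$
on each $I_{k,i}$, then $\bigcup_iA(g_i,m_i)\subseteq A(g,m)$.

(2) Let $\psi[X]\subseteq A(g,m)$ and put $d(k)=\max\{g(n):n<m(k+1)\}$. For
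$x\in X$ the function $\psi(x)$ is nondecreasing, and $m(k)\ge k$. So
$\psi(x)(k)\le d(k)$ for almost all $k$. Take
$F=\bigcup_{d'=^\star d}\bigcap_iK_{i,d'(i)}$.
\end{proof}

Our first forcing is a variant of Miller's rational perfect forcing
\cite{Mil84}. Let $\Sigma=\omega\times2\times\omega$, and let $\Seq$ consist
of the sequences
$$\sigma=\langle(v_k,i_k,n_{k+1}):k<l\rangle\in\Sigma^{<\omega}$$
such that $n_0<n_1<\dots<n_l$, where $n_0=0$. Put $\pos(\sigma)=n_l$. We say
that the $k$-th entry of $\sigma$ \emph{tests} the position $n_k$ against
the value $v_k$. For $u\in\omega^\omega$ let $\sigma*u$ be the binary
sequence that lists, in order, the bits $i_k$ for which $u(n_k)=v_k$. Define
$r*u$ in the same way for an infinite branch $r$ of $\Seq$.

\begin{definition}
A node $\sigma$ of a tree $T\subseteq\Seq$ is rich if for every
$(v,i)\in\omega\times2$ there are infinitely many $n$ with
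$\sigma\cat(v,i,n)\in T$. Let $\TT$ be the set of nonempty trees
$T\subseteq\Seq$ in which every node has a rich extension. Put $S\ge T$ if
$S\subseteq T$.
\end{definition}

For $\sigma\in T$ let $T_\sigma$ consist of the nodes of $T$ comparable with
$\sigma$. A generic filter determines a branch $r$ common to all its trees.

By a \emph{system} we mean a family
$\langle\sigma_\eta,T^\eta:\eta\in\Sigma^{<\omega}\rangle$ such that:
\begin{enumerate}
\item[(a)] $T^\eta\in\TT$, and $\sigma_\eta$ is a rich node of $T^\eta$
  comparable with all nodes of $T^\eta$,
\item[(b)] for all $\eta,v,i$ there are pairwise distinct numbers $n^j$,
  $j\in\omega$, such that $\sigma_\eta\cat(v,i,n^j)\in T^\eta$ and
  $T^{\eta\cat(v,i,j)}\subseteq(T^\eta)_{\sigma_\eta\cat(v,i,n^j)}$.
\end{enumerate}
Systems are built by recursion: choose the $n^j$ by richness, strengthen
each of the trees $(T^\eta)_{\sigma_\eta\cat(v,i,n^j)}$ at will, and restrict
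the result to one of its rich nodes. The \emph{fusion} of a system is the
tree of all initial segments of the $\sigma_\eta$.

\begin{lemma}\label{fusion}
Let $S$ be the fusion of a system. Then $S\in\TT$, and
$S_{\sigma_\eta}\subseteq T^\eta$ for all $\eta$. For each $k$, every branch
of $S$ extends some $\sigma_\eta$ with $|\eta|=k$. Consequently, every
$S'\ge S$ is compatible with some $T^\eta$ with $|\eta|=k$.
\end{lemma}

\begin{proof}
By (a) and (b), $\sigma_{\eta\cat(v,i,j)}$ extends
$\sigma_\eta\cat(v,i,n^j)$. Thus each $\sigma_\eta$ is rich in $S$, and
$\sigma_\eta\subseteq\sigma_\nu$ holds exactly when $\eta\subseteq\nu$. This
gives the first two assertions. A branch of $S$ through $\sigma_\eta$ passes
through some $\sigma_\eta\cat(v,i,n^j)$, and all nodes of $S$ above this one
are comparable with $\sigma_{\eta\cat(v,i,j)}$. So the third assertion
follows by induction on $k$. Applying it to a branch of $S'$, we get $\eta$
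of length $k$ with $\sigma_\eta\in S'$, and then
$S'_{\sigma_\eta}\subseteq T^\eta$.
\end{proof}

\begin{lemma}\label{Tpres}
$\TT$ is Cohen-preserving.
\end{lemma}

\begin{proof}
Let $T\in\TT\cap N$ and let $c$ be Cohen over $N$. List the dense open
subsets of $\TT$ in $N$ as $D_k$, and the names in $N$ for dense open subsets
of $2^\omega$ as $\dot O_k$. For $T'\in\TT\cap N$ the set
$$\bigcup\{[t]:\exists T''\in D_k\
(T''\ge T'\ \&\ T''\forces[t]\subseteq\dot O_k)\}$$
is dense, open and in $N$, so it contains $c$. By elementarity, some
$T''\ge T'$ in $D_k\cap N$ forces $c\in\dot O_k$. Hence there is a system
with $T^\emptyset\ge T$ in which each $T^\eta$ lies in $D_{|\eta|}\cap N$ and
forces $c\in\dot O_{|\eta|}$. By Lemma \ref{fusion}, its fusion is
$N$-generic and forces $c\in\bigcap_k\dot O_k$.
\end{proof}

\begin{lemma}\label{onto}
Suppose that $U\subseteq\omega^\omega$ and $U\notin\J$. Then $\TT$ forces
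that $U$ can be mapped continuously onto $2^\omega$.
\end{lemma}

\begin{proof}
Let $u\in\omega^\omega$ be in the ground model. At a rich node $\sigma$ we can
lengthen $\sigma*u$ by taking a successor with $v=u(\pos(\sigma))$. So $r*u$
is infinite for the generic branch $r$. Define a continuous
$f:U\to2^\omega$ by
$$f(u)(k)=(r*u)(2k).$$
We first show that, in the extension,
\begin{equation}\label{cover}
\forall z\in2^\omega\ \exists u\in U\ \ f(u)=^\star z.
\end{equation}

Fix $T\in\TT$ and a name $\dot z$. Take a system with $T^\emptyset\ge T$ in
which each $T^\eta$ forces a value $z_\eta$ for $\dot z\rest|\eta|$. Let $S$
be its fusion. Write
$$\sigma_{\eta\cat(v,i,j)}=\sigma_\eta\cat(v,i,n^j)\cat\rho.$$
The entries in $\rho$ test distinct positions, all at least $n^j$. Let
$e(\eta,v,i,j)$ be the finite partial function sending each of these
positions to the value it is tested against.

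Enumerate all triples $(\eta,v,i)$ and define $m$ by recursion, with
$m(0)=0$. Given $m(k)$, choose for each of the first $k$ triples some
$j\ge k$, in such a way that the corresponding functions $e(\eta,v,i,j)$ have
pairwise disjoint domains contained in $[m(k),\infty)$. This is possible
because $n^j\to\infty$. Let $m(k+1)>m(k)$ lie above these domains. Let
$g\in\omega^\omega$ extend all the chosen functions, and pick
$u\in U\setminus A(g,m)$.

Call $\eta\cat(v,i,j)$ a \emph{clean} successor of $\eta$ if $u$ agrees with
$e(\eta,v,i,j)$ nowhere. For infinitely many $k$, the functions $u$ and $g$
differ at every point of $[m(k),m(k+1))$. Therefore, for all $\eta,v,i$,
there are infinitely many $j$ such that $\eta\cat(v,i,j)$ is clean. Put
$w_\eta=\sigma_\eta*u$. For a clean successor we have
$$w_{\eta\cat(v,i,j)}=
\begin{cases}
w_\eta\cat i&\text{if }v=u(\pos(\sigma_\eta)),\\
w_\eta&\text{otherwise.}
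\end{cases}$$

Let $l=|w_\emptyset|$. If $\eta$ is reached from $\emptyset$ through clean
successors, then $|w_\eta|\le l+|\eta|$. So $z_\eta(k)$ is defined whenever
$k>l$ and $2k\le|w_\eta|$. Call such an $\eta$ \emph{good} if
$$w_\eta(2k)=z_\eta(k)\quad\text{whenever $k>l$ and $2k<|w_\eta|$.}$$
The empty sequence is good, and initial segments of good sequences are good.
Suppose that $\eta$ is good.
\begin{itemize}
\item If $|w_\eta|$ is odd, then every clean successor of $\eta$ is good.
\item If $|w_\eta|=2k$, then $\eta$ has a good successor $\nu$ with
  $|w_\nu|=2k+1$. Indeed, take a clean successor with
  $v=u(\pos(\sigma_\eta))$ and, in case $k>l$, with $i=z_\eta(k)$.
\end{itemize}
Let $S'$ be the tree of initial segments of the $\sigma_\eta$ with $\eta$
good. If $\eta$ is good and $|w_\eta|$ is odd, then $\sigma_\eta$ is rich in
$S'$. It follows that $S'\in\TT$, and $S'\ge S\ge T$.

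Let $S''\ge S'$ and $k>l$. The tree $S''$ has a node $\sigma$ with
$|\sigma*u|>2k$, and by Lemma \ref{fusion} we may take $\sigma=\sigma_\eta$
for some $\eta$. This $\eta$ is good because $\sigma_\eta\in S'$. Since
$S''_{\sigma_\eta}\subseteq T^\eta$, we get
$$S''_{\sigma_\eta}\forces\dot f(u)(k)=w_\eta(2k)=z_\eta(k)=\dot z(k).$$
Thus $S'\forces\dot f(u)=^\star\dot z$, which proves \eqref{cover}.

We finish with a well-known diagonal argument, carried out in the extension.
Let $\{q_n:n\in\omega\}$ be the eventually zero elements of $2^\omega$, and
let $z\mapsto\langle\pi_n(z):n\in\omega\rangle$ be a homeomorphism of
$2^\omega$ onto $(2^\omega)^\omega$. Suppose that for each $n$ the continuous
map $u\mapsto\pi_n(f(u)+q_n)$ omits a value $y_n$, where addition is mod $2$.
Then the real $z$ with $\pi_n(z)=y_n$ for all $n$ contradicts \eqref{cover}.
So one of these maps is onto.
\end{proof}

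It remains to force that a given uncountable set has a subset with a
continuous image outside $\J$. For this we add a generic $G_\delta$ set by a
form of almost disjoint forcing. The idea of doing so is due to Miller
\cite{Mil79}.

\begin{definition}
For $Y\subseteq2^\omega$ let $\PP_Y$ consist of the triples $(s,a,b)$, where
$s$ is a finite sequence of clopen subsets of $2^\omega$ and $a,b$ are
disjoint finite subsets of $Y$. Put $(s',a',b')\ge(s,a,b)$ if
$s'\supseteq s$, $a'\supseteq a$, $b'\supseteq b$ and
$$s'(k)\cap a=\emptyset\quad\text{for }|s|\le k<|s'|.$$
\end{definition}

By the $\Delta$-system lemma, $\PP_Y$ is ccc. It adds a sequence
$\langle W_k:k\in\omega\rangle$ of clopen sets, and
$\{k:W_k=\emptyset\}$ is a Cohen real. Let
$W=\{y:\exists^\infty k\ y\in W_k\}$. The condition $(s,a,b)$ forces
$a\cap\dot W=\emptyset$. It also forces $b\subseteq\dot W$, because to any
stronger $(s',a',b')$ one can append a clopen set containing $b$ and missing
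$a'$.

\begin{lemma}\label{large}
Suppose that $Z\subseteq2^\omega$ is uncountable, $h:2^\omega\to2^\omega$ is
Borel and one-to-one on $Z$, and $h[Z]\subseteq Y$. Then $\PP_Y$ forces that
some subset of $Z$ has a continuous image in $\omega^\omega$ which is not
in $\J$.
\end{lemma}

\begin{proof}
In the extension, $B=\{x\in Z:h(x)\in W\}$ is a relatively Borel subset of
$Z$. Given a condition, for all but finitely many $x\in Z$ we can add $h(x)$
to its third coordinate. So $B$ is not covered by a countable set from the
ground model, and by the ccc it is uncountable. We claim that $C\cap Z$ is
countable for every closed set $C$ such that $C\cap Z\subseteq B$.

Suppose that $p$ forces $\dot C$ to be a counterexample. Then for uncountably
many $x\in Z$ there is $p_x=(s_x,a_x,b_x)\ge p$ forcing $x\in\dot C$. Since
$p_x$ forces $h(x)\in\dot W$, we have $h(x)\notin a_x$, and we may assume
that $h(x)\in b_x$. By passing to an uncountable set of $x$ we arrange that:
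\begin{itemize}
\item $s_x=s$ and $|a_x|=n$ do not depend on $x$,
\item the sets $a_x\cup b_x$ form a $\Delta$-system with root $\Delta$,
\item $a_x\cap\Delta$ does not depend on $x$, and $h(x)\notin\Delta$.
\end{itemize}
Enumerate $a_x$ as $\bar a_x\in(2^\omega)^n$. An uncountable subset of
$(2^\omega)^{n+1}$ has a non-isolated point. So we can find $x$ and distinct
$x_j$ in our set with $(x_j,\bar a_{x_j})\to(x,\bar a_x)$. Let
$$q=(s,\ a_x\cup\{h(x)\},\ b_x\setminus\{h(x)\}).$$
The two finite sets of $p$ lie in $\Delta$, so $q\ge p$. Now $q$ forces
$x\notin\dot B$, and hence $x\notin\dot C$. Choose $q'=(s',a',b')\ge q$ and a
clopen set $O\ni x$ such that $q'\forces O\cap\dot C=\emptyset$.

The clopen set $\bigcup\{s'(k):|s|\le k<|s'|\}$ misses $a_x$, so it misses
$a_{x_j}$ for large $j$. For large $j$ we also have $x_j\in O$, and
$(a_{x_j}\cup b_{x_j})\setminus\Delta$ is disjoint from $a'\cup b'$. For such
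$j$ the triple $(s',a'\cup a_{x_j},b'\cup b_{x_j})$ is a condition stronger
than both $q'$ and $p_{x_j}$. It forces $x_j\in O\cap\dot C=\emptyset$. This
contradiction proves the claim.

Work in the extension. By the claim, $B$ is not $F_\sigma$ in $Z$. If all
relative $G_\delta$ subsets of $Z$ were relative $F_\sigma$ sets, the latter
would form a $\sigma$-algebra, which would contain $B$. So there is a
$G_\delta$ set $P$ such that $P\cap Z$ is not $F_\sigma$ in $Z$. Write
$P=\bigcap_i\bigcup_jK_{i,j}$ with $K_{i,j}$ clopen and increasing in $j$.
The function $\psi$ of Lemma \ref{ideal}(2) is continuous, and by that lemma
$\psi[P\cap Z]\notin\J$.
\end{proof}

In general $\PP_Y$ need not preserve category. For $Y=2^\omega$ it makes the
old reals meager. The following condition on $Y$ rules this out. It plays the
part that the Hurewicz property of a filter plays in the theorem of
Chodounsk\'y, Repov\v s and Zdomskyy \cite{CRZ} on Mathias forcing and
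unbounded families.

\begin{definition}
A set $Y\subseteq2^\omega$ is tame if $R[Y^n]$ is meager whenever
$n\in\omega$, $R\subseteq(2^\omega)^n\times2^\omega$ is closed, and
$R_{\bar x}$ is nowhere dense for all $\bar x\in Y^n$.
\end{definition}

\begin{lemma}\label{Ppres}
If $Y$ is tame, then $\PP_Y$ is Cohen-preserving.
\end{lemma}

\begin{proof}
Let $Y\in N$, let $c$ be Cohen over $N$, and let $\dot O\in N$ be a name for a
dense open subset of $2^\omega$. By the ccc every condition is $N$-generic.
So it suffices to show that each $p=(s,a,b)\in\PP_Y$ has an extension forcing
$c\in\dot O$.

Put $p_0=(s,a\cap N,b\cap N)$, and let $\bar y\in Y^n$ enumerate
$a\setminus N$. Choose a clopen set $E\supseteq a\setminus N$ disjoint from
$b\cap N$. Say that a condition $(s',a',b')\ge p_0$ \emph{avoids} a tuple
$\bar x$ if no coordinate of $\bar x$ lies in any $s'(k)$ with
$|s|\le k<|s'|$. Let $R$ be the set of all $(\bar x,z)\in E^n\times2^\omega$
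for which there is no pair $(q,t)$ such that
\begin{equation}\label{wit}
q\ge p_0,\qquad q\text{ avoids }\bar x,\qquad z\in[t],\qquad
q\forces[t]\subseteq\dot O.
\end{equation}
Each pair $(q,t)$ removes a clopen set, so $R$ is closed. Also $R\in N$,
since $p_0,E\in N$.

Let $\bar x\in Y^n$. If $\bar x\notin E^n$, then $R_{\bar x}$ is empty.
Otherwise we can add the coordinates of $\bar x$ to the second coordinate of
$p_0$, obtaining a condition all of whose extensions avoid $\bar x$. For every
$t_0\in2^{<\omega}$, one of these extensions forces $[t]\subseteq\dot O$ for
some $t\supseteq t_0$. Thus $R_{\bar x}$ is nowhere dense.

By tameness $R[Y^n]$ is meager. It belongs to $N$, so it does not contain
$c$. Hence \eqref{wit} holds for $(\bar y,c)$, with some $t$ and
$q=(s',a',b')$. As $s',t\in N$, by elementarity we may take $a',b'\in N$. Then
$a'\cap b\subseteq a'\cap b'=\emptyset$, because $b\cap N\subseteq b'$. In the
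same way $a\cap b'=\emptyset$. So $(s',a\cup a',b\cup b')$ is a condition. It
extends $q$, and it extends $p$ because $q\ge p_0$ and $q$ avoids $\bar y$. It
forces $c\in[t]\subseteq\dot O$.
\end{proof}

Call $X\subseteq2^\omega$ \emph{small} if $\varphi[X]\in\J$ for every Borel
$\varphi:2^\omega\to\omega^\omega$. By Lemma \ref{ideal}(1), the union of a
small set and a countable set is small. Small sets are the ones for which
Lemma \ref{onto} gives nothing, so we would like to apply $\PP_X$ to them.
However, tameness concerns all finite powers of a set, while smallness
concerns only the first. We get around this by enlarging $X$.

\begin{lemma}\label{small}
Let $X$ be small.
\begin{enumerate}
\item If $F_i\supseteq X$, $i\in\omega$, are $F_\sigma$ sets, then there is an
  $F_\sigma$ set $F$ with $X\subseteq F\subseteq\bigcap_iF_i$.
\item If $R\subseteq(2^\omega)^n\times2^\omega$ is $F_\sigma$ and
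  $R_{\bar x}$ is meager for all $\bar x\in(2^\omega)^n$, then there is an
  $F_\sigma$ set $F\supseteq X$ such that $R[F^n]$ is meager.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from Lemma \ref{ideal}(2). For (2) we begin with one
coordinate. Let $Q\subseteq(2^\omega)^{n+1}\times2^\omega$ be closed, with all
sections $Q_{x,\bar y}$ nowhere dense. We claim that there is an $F_\sigma$
set $F\supseteq X$ such that $Q[F\times\{\bar y\}]$ is meager for every
$\bar y\in(2^\omega)^n$.

Fix $l$. For each $(x,\bar y)$ and each $t\in2^l$ there is $t'\supseteq t$
with $[t']\cap Q_{x,\bar y}=\emptyset$. Since $Q$ is closed and $[t']$ is
compact, the same $t'$ works on a neighborhood of $(x,\bar y)$. By compactness
of $(2^\omega)^{n+1}$, we can therefore choose $l_0<l_1<\cdots$ such that for
every $j$,
\begin{equation}\label{unif}
\forall s\in2^{l_{j+1}}\ \forall\bar y\ \forall t\in2^{l_j}\
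\exists t'\in2^{l_{j+1}}\
\bigl(t\subseteq t'\ \&\ [t']\cap Q\bigl[[s]\times\{\bar y\}\bigr]=\emptyset\bigr).
\end{equation}
Apply smallness to the map
$x\mapsto\langle x\rest l_{j+1}:j\in\omega\rangle$, coding finite sequences by
integers. We get $s_j\in2^{l_{j+1}}$ and a strictly increasing $m$ such that
$X\subseteq F=\bigcup_dK_d$, where $K_d$ is the closed set
$$K_d=\{x:\forall k\ge d\ \exists j\in[m(k),m(k+1))\ \ s_j\subseteq x\}.$$
Given $\bar y$, $d$ and $t\in2^{<\omega}$, extend $t$ to length $l_{m(k)}$ for
some $k\ge d$. Then apply \eqref{unif} with $s=s_j$, successively for
$j=m(k),\dots,m(k+1)-1$. The resulting $t'\supseteq t$ satisfies
$[t']\cap Q[K_d\times\{\bar y\}]=\emptyset$. So $Q[K_d\times\{\bar y\}]$ is
nowhere dense, and the claim follows.

Now we prove (2) by induction on $n$. The case $n=0$ is trivial. Let
$R=\bigcup_iQ^i$, where the sets
$Q^i\subseteq(2^\omega)^{n+1}\times2^\omega$ are closed. Let $F_i$ be given by
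the claim for $Q^i$. The set
$$R'=\{(\bar y,z):\exists i\ \exists x\in F_i\ (x,\bar y,z)\in Q^i\}$$
is $\sigma$-compact and has meager sections. By the induction hypothesis,
$R'[(F')^n]$ is meager for some $F_\sigma$ set $F'\supseteq X$. By (1) there
is an $F_\sigma$ set $F$ with $X\subseteq F\subseteq F'\cap\bigcap_iF_i$. Then
$R[F^{n+1}]\subseteq R'[(F')^n]$.
\end{proof}

\begin{lemma}\label{hull}
Assume $\CH$.
\begin{enumerate}
\item Every small set is contained in a tame set.
\item There is an uncountable tame set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X$ be small. List all closed sets
$R^\alpha\subseteq(2^\omega)^{n_\alpha}\times2^\omega$, $\alpha<\omega_1$. We
construct finite sets $a_\alpha$ and a decreasing sequence of $F_\sigma$ sets
$F_\alpha$ such that
$$X\cup\bigcup_{\beta\le\alpha}a_\beta\subseteq F_\alpha.$$
At stage $\alpha$ the set $X_\alpha=X\cup\bigcup_{\beta<\alpha}a_\beta$ is
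small, and it is contained in $F_\beta$ for every $\beta<\alpha$. By Lemma
\ref{small}(1) there is an $F_\sigma$ set $E$ with
$X_\alpha\subseteq E\subseteq\bigcap_{\beta<\alpha}F_\beta$. Write
$n=n_\alpha$.

{\sc Case 1.} $R^\alpha_{\bar x}$ has nonempty interior for some
$\bar x\in E^n$. Let $a_\alpha$ be the set of coordinates of such an
$\bar x$, and let $F_\alpha=E$.

{\sc Case 2.} Otherwise. Apply Lemma \ref{small}(2) to $X_\alpha$ and
$R^\alpha\cap(E^n\times2^\omega)$ to get a set $F$. Let $a_\alpha=\emptyset$
and $F_\alpha=E\cap F$. Then $R^\alpha[F_\alpha^n]$ is meager.

Put $Y=X\cup\bigcup_{\alpha<\omega_1}a_\alpha$, and note that
$Y\subseteq F_\alpha$ for all $\alpha$. Suppose that $R^\alpha_{\bar x}$ is
nowhere dense for all $\bar x\in Y^{n_\alpha}$. Since $a_\alpha\subseteq Y$,
Case 1 did not occur at stage $\alpha$. Hence
$R^\alpha[Y^{n_\alpha}]\subseteq R^\alpha[F_\alpha^{n_\alpha}]$ is meager.

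(2) Under $\CH$ there is an uncountable $\gamma$-set $Y\subseteq2^\omega$
\cite{GM}. By \cite{GN}, such a set has the following property. Suppose that
$\mathcal U_k$, $k\in\omega$, are families of open sets, and that for each $k$
every finite subset of $Y$ is contained in a member of $\mathcal U_k$. Then
there are $U_k\in\mathcal U_k$ with $Y\subseteq\bigcup_d\bigcap_{k\ge d}U_k$.

Let $R$ be as in the definition of tameness. Let $\mathcal U_k$ consist of the
clopen sets $U$ such that $[t]\not\subseteq R[U^n]$ for all $t\in2^{\le k}$. If
$a\subseteq Y$ is finite, then $R[a^n]$ is nowhere dense, so we can pick
$z_t\in[t]\setminus R[a^n]$ for $t\in2^{\le k}$. Since $R$ is closed, these
points stay outside $R[U^n]$ for a sufficiently small clopen $U\supseteq a$.
Thus we can choose $U_k\in\mathcal U_k$ as above. Put
$K_d=\bigcap_{k\ge d}U_k$. The sets $R[K_d^n]$ are compact and have empty
interior. They cover $R[Y^n]$, because the sets $K_d$ increase and cover $Y$.
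\end{proof}

We can now deal with a single uncountable set.

\begin{lemma}\label{step}
Assume $\CH$ and let $X\subseteq2^\omega$ be uncountable. There is an
iteration of three Cohen-preserving forcing notions, each of size at most
$\aleph_1$, which adds a Cohen real and forces that a subset of $X$ can be
mapped continuously onto $2^\omega$.
\end{lemma}

\begin{proof}
All forcing notions used below are proper and of size at most $2^{\aleph_0}$,
so $\CH$ holds after each step. The first step produces a tame set $Y$,
together with $Z\subseteq X$ and $h$ as in Lemma \ref{large}.

If $X$ is small, use the trivial forcing. Let $Y\supseteq X$ be given by Lemma
\ref{hull}(1), let $Z=X$, and let $h$ be the identity.

If $X$ is not small, choose a Borel $\varphi$ with $\varphi[X]\notin\J$ and
force with $\TT$. By Lemma \ref{onto}, the extension has a continuous map of
$\varphi[X]$ onto $2^\omega$. Extend it to a Borel function and compose with
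$\varphi$. This gives a Borel $h$ with $h[X]=2^\omega$. In the extension, take
an uncountable tame set $Y$ by Lemma \ref{hull}(2). Let $Z\subseteq X$ consist
of one $h$-preimage of each point of $Y$.

In the second step force with $\PP_Y$. This adds a Cohen real, and by Lemma
\ref{large} some $Z'\subseteq X$ acquires a continuous image $U\notin\J$. In
the third step force with $\TT$. By Lemma \ref{onto}, the set $U$, and hence
$Z'$, can then be mapped continuously onto $2^\omega$. The three steps are
Cohen-preserving by Lemmas \ref{Tpres} and \ref{Ppres}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\V\models\mathsf{GCH}$. We use a countable support iteration
$\langle\mathcal P_\alpha,\dot{\mathcal Q}_\alpha:\alpha<\omega_2\rangle$ of
proper forcing notions of size at most $\aleph_1$. Write $\V_\alpha$ for the
extension by $\mathcal P_\alpha$, and let $\V'=\V_{\omega_2}$. The following
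facts about such iterations are standard (see \cite[Chapter III]{Sh}).
Cardinals are preserved, and $\mathcal P_{\omega_2}$ is $\aleph_2$-cc. For
$\alpha<\omega_2$ the model $\V_\alpha$ satisfies $\CH$ and
$2^{\aleph_1}=\aleph_2$. In $\V'$ we have $2^{\aleph_0}\le\aleph_2$, and every
set of at most $\aleph_1$ reals belongs to some $\V_\alpha$ with
$\alpha<\omega_2$.

Divide $\omega_2$ into blocks $\{\beta,\beta+1,\beta+2\}$. On each block force
with the iteration that Lemma \ref{step} provides in $\V_\beta$ for some
uncountable set $X_\beta\in\V_\beta$. By the usual bookkeeping, arrange that
every subset of $2^\omega$ of size $\aleph_1$ in $\V'$ equals $X_\beta$ for
cofinally many $\beta$.

By Theorem \ref{pres}, $\V\cap2^\omega$ is not meager in $\V'$, so
$\non(\M)=\aleph_1$. Any $\aleph_1$ meager Borel sets are coded in some
$\V_\alpha$ with $\alpha<\omega_2$, and a later Cohen real avoids them all.
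Hence $\cov(\M)=2^{\aleph_0}=\aleph_2$. This proves (2).

Let $X,L\in\V'$ be as in (1). Choose $\beta$ such that $L\in\V_\beta$ and
$X_\beta\subseteq X$. In $\V_{\beta+3}$ there is a continuous function $f$ from
a subset of $X_\beta$ onto $\V_{\beta+3}\cap2^\omega$. It is still continuous
in $\V'$, and it maps the set $f^{-1}[L]\subseteq X$ onto $L$. This proves (1).

Finally, take for $L$ a nonmeager set of size $\aleph_1$. By (1), no
uncountable set belongs to $\mathsf H$ in $\V'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar}
Tomek Bartoszy\'nski, {\em Splitting number}, Proceedings of the American
Mathematical Society {\bf 125} (1997), 2141--2145; arXiv:math/9905115.

\bibitem{BJ}
Tomek Bartoszy\'nski and Haim Judah, {\em Borel images of sets of reals}, Real
Analysis Exchange {\bf 20} (1994/95), 536--558.

\bibitem{BS}
Tomek Bartoszy\'nski and Saharon Shelah, {\em Continuous images of sets of
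reals}, Topology and its Applications {\bf 116} (2001), 243--253;
arXiv:math/0001051.

\bibitem{CRZ}
David Chodounsk\'y, Du\v san Repov\v s, and Lyubomyr Zdomskyy, {\em Mathias
forcing and combinatorial covering properties of filters}, The Journal of
Symbolic Logic {\bf 80} (2015), 1398--1410.

\bibitem{GM}
Fred Galvin and Arnold W. Miller, {\em $\gamma$-sets and other singular sets of
real numbers}, Topology and its Applications {\bf 17} (1984), 145--155.

\bibitem{GN}
J\'anos Gerlits and Zsigmond Nagy, {\em Some properties of $C(X)$, I}, Topology
and its Applications {\bf 14} (1982), 151--161.

\bibitem{JMSS}
Winfried Just, Arnold W. Miller, Marion Scheepers, and Paul J. Szeptycki,
{\em The combinatorics of open covers II}, Topology and its Applications
{\bf 73} (1996), 241--266.

\bibitem{KS}
Jakob Kellner and Saharon Shelah, {\em Preserving preservation}, The Journal of
Symbolic Logic {\bf 70} (2005), 914--945; numbering as in arXiv:math/0405081.

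\bibitem{Mil79}
Arnold W. Miller, {\em On the length of Borel hierarchies}, Annals of
Mathematical Logic {\bf 16} (1979), 233--267.

\bibitem{Mil84}
Arnold W. Miller, {\em Rational perfect set forcing}, Axiomatic Set Theory,
Contemporary Mathematics, vol.~31, Amer. Math. Soc., 1984, pp.~143--159.

\bibitem{Sh}
Saharon Shelah, {\em Proper and Improper Forcing}, second ed., Springer, 1998.

\end{thebibliography}

\end{document}
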